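\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
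\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
\title{Sato-Tate groups and\\crystallographic point groups in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fit\'e, Kedlaya, Rotger, and Sutherland proved that the Sato-Tate group of an abelian surface over a number field carries the same information as its Galois endomorphism type, and that there are 52 possibilities, of which 35 occur over fields with a real place and 34 over $\Q$. We give a short proof that can be checked by hand. The Galois group acts on the symmetric endomorphisms of trace zero as a crystallographic point group in dimension at most 3. The $1+2+10+32$ point groups account for all but seven cases, and those seven are controlled by one lemma of linear algebra. For existence, one family of curves realizes the plane groups, and the theorems of L\"uroth and Hilbert realize over $\Q$ every three-dimensional point group that contains a reflection.
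\end{abstract}

\section{Introduction}

The generalized \emph{Sato-Tate conjecture} predicts that the normalized Euler factors of an abelian variety are distributed like the characteristic polynomials in a compact Lie group, its \emph{Sato-Tate group}. Three such groups occur for elliptic curves. For abelian surfaces, Fit\'e, Kedlaya, Rotger, and Sutherland \cite{FKRS} showed that there are 52. The aim of this paper is to give a simpler proof of their theorem, including its existence statements and its statements about fields of definition.

We first state the theorem, then outline the proof and compare it with earlier work. Throughout, $A$ is an abelian surface over a number field $k\subset\Qbar\subset\C$, and $G_k=\Gal(\Qbar/k)$. We write $K/k$ for the finite Galois extension cut out by the action of $G_k$ on $\End(A_\Qbar)$. A subscript $\Q$ or $\R$ on an endomorphism ring denotes extension of scalars, and $G^0$ is the identity component of a group $G$.

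\subsection{The classification theorem}

Fix a polarization of $A$ over $k$, a prime $\ell$, and an embedding $\Q_\ell\hookrightarrow\C$. Let $G_\ell\subseteq\GSp_4$ be the Zariski closure of the image of $G_k$ on the Tate module $V_\ell(A)$, and put
\[
\cG=G_\ell(\C)\cap\Sp_4(\C).
\]
The \emph{Sato-Tate group} $\ST_A$ is a maximal compact subgroup of $\cG$, conjugated into $\USp(4)$. The \emph{Galois type} of $A$ is the isomorphism class of $[\Gal(K/k),\End(A_K)_\R]$, viewed as an abstract group acting on an $\R$-algebra. We prove the following statement, which combines Theorems 1.4, 1.5, and 4.3 of \cite{FKRS}.

\begin{theorem}\label{main}
For abelian surfaces over number fields, any one of the following invariants determines the others:
\begin{enumerate}
\item[(a)] the group $\ST_A$, up to conjugacy in $\USp(4)$;
\item[(b)] the Galois type;
\item[(c)] the abstract group $\Gal(K/k)$, with each subgroup $H$ labeled by the isomorphism class of the $\R$-algebra $\End(A_K)_\R^H$.
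\end{enumerate}
They take exactly $52$ values, listed in Tables~\ref{tab1} and~\ref{tab2}. The values that occur over $\Q$ are the $34$ marked~$\star$. The values that occur over fields with a real place are these and one more, $F_{ab}$.
\end{theorem}

\subsection{Point groups}

We work on the tangent space of $A$, where endomorphisms are complex $2\times2$ matrices. The Hermitian endomorphisms of trace zero span a Euclidean space $N$ of dimension at most 3, which is the primitive part of the real N\'eron-Severi group. The Galois group preserves a lattice in $N$, so it acts as a crystallographic point group.

In four of the six cases for $\End(A_K)_\R$, the algebra is generated by $N$, and each of (a), (b), (c) is equivalent to the point group. There are 1, 2, 10, and 32 point groups in dimensions 0, 1, 2, and 3. The other two algebras, $\C\times\R$ and $\C\times\C$, contribute 2 and 5 cases. In dimension 3, complex conjugation at a real place acts as a reflection, and 18 of the 32 groups contain one. That reflection is also exactly what is needed to construct an example over $\Q$. The two counts are
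\[
52=(1+2+10+32)+2+5,\qquad 34=(1+2+10+18)+1+2.
\]

\subsection{Relation to earlier work}

The proof in \cite{FKRS}, surveyed in \cite{Ke,Su}, makes two classifications. It finds 55 subgroups of $\USp(4)$ from a list of axioms, and it finds the Galois types using the theory of complex multiplication and Ribet's descent theorem. It matches the lists by computing fixed algebras group by group. It then proves existence with tables of curves and their automorphisms, many found by computer search. Here there is one classification, a character argument replaces the matching, Lemma~\ref{shimura} replaces the use of reflex fields and descent, and two uniform constructions replace 42 of the 52 examples.

Several ingredients come from elsewhere. The quadratic space $N$ underlies Kani's refined Humbert invariant \cite{Ka} and the special endomorphisms of Kudla and Rapoport \cite{KR}. Costa, Fit\'e, and Sutherland \cite{CFS} relate the N\'eron-Severi rank to the Sato-Tate group. Lemma~\ref{shimura} is a case of results of Shimura \cite{Sh}, and Proposition~\ref{ST} is the surface case of a theorem of Banaszak and Kedlaya \cite{BK}; we prove both directly. The list of 32 point groups is due to Hessel. Its usual derivation, which we recall, also appears in \cite[\S3.4]{FKRS}, and a footnote in that paper observes that $\USp(4)/\{\pm1\}\simeq\SO(5)$ gives quick access to the candidate groups.

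As for existence, Fit\'e and Sutherland \cite{FS} realized the 18 groups above by twists of $y^2=x^5-x$ and $y^2=x^6+1$, found by a search. The root systems in \S\ref{exF} are modeled on the involutions of these two curves. Twisting powers of CM elliptic curves by finite linear groups is a method of Guralnick and Kedlaya \cite{GK} and of Fit\'e, Kedlaya, and Sutherland \cite{FKS1,FKS2}, and producing Galois extensions from invariants goes back to Noether. Our addition is that a reflection makes this method succeed over $\Q$ for all 18 groups at once. The curves in \S\ref{exE} belong to the families studied by Cardona and Quer \cite{CQ}.

No result of \cite{FKRS} is used. Beyond textbook material, we need only the three general theorems on $\ell$-adic representations stated in \S\ref{monodromy}. We do not revisit the axioms or the numerical work of \cite{FKRS}, and not all of our examples are presented as Jacobians; Theorem~\ref{main} requires none of these.

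\section{Description of the Sato-Tate group}

In this section, we determine the possible real endomorphism algebras and express $\ST_A$ in terms of the Galois action on them.

\subsection{Algebras of $2\times2$ matrices}

Write $x^*$ for the conjugate transpose of $x\in\M_2(\C)$. The Hermitian matrices of trace zero form a Euclidean space $P$, with $uv+vu=2\langle u,v\rangle$ and orthonormal basis
\[
e_1=\smallmat100{-1},\qquad e_2=\smallmat0110,\qquad e_3=\smallmat0{-i}i0 .
\]
Conjugation maps $\Un(2)$ onto $\SO(P)$, and entrywise complex conjugation acts on $P$ as a reflection. Thus every $\gamma\in\Or(P)$ extends to an $\R$-algebra automorphism of $\M_2(\C)$ commuting with $*$. This automorphism sends $i=e_1e_2e_3$ to $\det(\gamma)i$.

By a \emph{$*$-algebra} we mean an $\R$-subalgebra $E\subseteq\M_2(\C)$ that contains 1 and is stable under $*$. We put $N=N(E)=E\cap P$ and $r=r(E)=\dim N$. The Hermitian elements of $E$ form the space $\R\oplus N$.

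\begin{lemma}\label{algebras}
A $*$-algebra $E$ with $r=0$ is a division algebra. Any other is conjugate under $\Un(2)$ to one of the diagonal algebras $\R\times\R$, $\C\times\R$, $\C\times\C$ if $r=1$, to $\M_2(\R)$ if $r=2$, and to $\M_2(\C)$ if $r=3$. In particular, $r(E)$ depends only on the isomorphism class of the $\R$-algebra $E$.
\end{lemma}
\begin{proof}
If $r=0$, then $x^*x$ is a positive scalar for each nonzero $x\in E$. Otherwise we may assume that $N$ is spanned by $e_1,\dots,e_r$. If $r=1$, then $E$ contains the two diagonal idempotents, so it is spanned by matrices $x$ with one nonzero entry. That entry is diagonal, because $x+x^*\in\R\oplus\R e_1$. If $r\geq2$, then $E$ contains the algebra $\M_2(\R)$ generated by $e_1,e_2$, so it is $\M_2(\R)$ or $\M_2(\C)$.
\end{proof}

We call $\R$ and the five algebras displayed in the lemma \emph{standard}. Define $\Sp_4$ by the matrix $S=\smallmat0{1_2}{-1_2}0$, and embed $\M_2(\C)$ in $\M_4(\C)$ by
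\begin{equation}\label{embed}
x\mapsto\smallmat x00{\bar x}.
\end{equation}
This takes $\Un(2)$ into $\USp(4)$. The centralizers $Z(E)$ of the standard algebras in $\Sp_4(\C)$ are as follows, with the cases lettered as in \cite{FKRS}.
\[
\begin{array}{c|cccccc}
 &\bA&\bB&\bC&\bD&\bE&\bF\\\hline
E&\R&\R\times\R&\C\times\R&\C\times\C&\M_2(\R)&\M_2(\C)\\
Z(E)&\Sp_4&\SL_2\times\SL_2&\Gm\times\SL_2&\Gm\times\Gm&\SL_2&\Gm
\end{array}
\]
In cases $\bB$, $\bC$, $\bD$ the two factors act on the coordinates $1,3$ and $2,4$. In cases $\bE$, $\bF$ the four $2\times2$ blocks are scalar. In every case $Z(E)$ is connected and meets $\USp(4)$ in a maximal compact subgroup.

Let $\Aut^*(E)$ be the group of $\R$-algebra automorphisms of $E$ that commute with $*$. In case $\bD$ it is dihedral of order 8, generated by the complex conjugations $a,b$ of the first and second factors and the exchange $c$ of the factors. In case $\bC$ it is $\langle a\rangle$.

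\begin{lemma}\label{autos}
In cases $\bA$, $\bB$, $\bE$, $\bF$, restriction to $N$ identifies $\Aut^*(E)$ with $\Or(N)$. In all six cases, each element of $\Aut^*(E)$ is conjugation by an element of $\USp(4)$.
\end{lemma}
\begin{proof}
The nonzero elements of $N$ are the nonscalar Hermitian elements of $E$ with scalar square, so $\Aut^*(E)$ acts on $N$ by isometries. In the four cases named, $N$ generates $E$, so the action is faithful. Any isometry of $N$ extends to $P$. It is therefore induced by the group generated by $\Un(2)$ and $S$, since $S$ induces entrywise conjugation. In cases $\bC$ and $\bD$, the matrix acting as $\smallmat01{-1}0$ on the coordinates $1,3$ and trivially on $2,4$ induces $a$, while $e_2\in\Un(2)$ induces $c$, and $b=cac$.
\end{proof}

\begin{definition}
For $E$ standard and $\Gamma\subseteq\Aut^*(E)$ finite, let $G(E,\Gamma)$ be the group of elements of $\USp(4)$ that normalize $E$ and act on it by an element of $\Gamma$.
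\end{definition}

\subsection{Endomorphisms of abelian surfaces}

Put $V=\Lie(A_\C)=H_1(A(\C),\R)$ and $V_\Q=H_1(A(\C),\Q)$. Then $\End(A_K)_\Q$ consists of the $\C$-linear maps of $V$ that preserve $V_\Q$. The polarization is a positive definite Hermitian form on $V$ whose imaginary part $\psi$ is rational on $V_\Q$. An orthonormal basis of $V$ turns $E_A=\End(A_K)_\R$ into a $*$-algebra, with $*$ the Rosati involution. As the polarization is defined over $k$, the group $\Gamma_A=\Gal(K/k)$ is a subgroup of $\Aut^*(E_A)$.

Call $x$ \emph{skew} if $x^*=-x$. We will use the next lemma three times.

\begin{lemma}\label{shimura}
If $\End(A_K)_\Q$ contains a nonzero skew element $x$ with scalar square, then $r(E_A)\geq2$.
\end{lemma}
\begin{proof}
The algebra $\Q(x)$ is an imaginary quadratic field. If $x$ is a complex scalar, then all $\Q(x)$-linear maps of $V_\Q$ are $\C$-linear, so $E_A=\M_2(\C)$ by dimension.

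Otherwise we may assume $x=ite_1$ with $t\in\R$. Let $U$ be the space of $\R$-linear maps of $V$ that anticommute with $x$ and are self-adjoint for $\psi$. It is defined over $\Q$ and contains $e_2,e_3$. For $u\in U$, the form $\phi(v,w)=\psi(uv,w)$ is alternating and satisfies $\phi(xv,w)=\phi(v,xw)$; in particular $\phi(v,xv)=0$. If $v,xv,w,xw$ is a real basis of $V$, then $\phi$ is therefore determined by $\phi(v,w)$ and $\phi(v,xw)$. Hence $U=\R e_2+\R e_3$. So $U$ is spanned by $\C$-linear maps preserving $V_\Q$, and $U\subseteq N(E_A)$.
\end{proof}

\begin{corollary}
In a suitable orthonormal basis, $E_A$ is standard.
\end{corollary}
\begin{proof}
By Lemma~\ref{algebras} we may assume $r=0$. If $E_A\neq\R$, then $\End(A_K)_\Q$ contains a nonzero skew element. Its square is Hermitian, hence scalar, contrary to Lemma~\ref{shimura}.
\end{proof}

We use such a basis from now on.

\subsection{$\ell$-adic monodromy}\label{monodromy}

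We quote three theorems, valid for abelian varieties of any dimension $g$ over a number field.
\begin{enumerate}
\item[(M1)] The group $G_\ell^0$ is reductive, and its commutant in $\End(V_\ell(A))$ is $\End(A_K)\otimes\Q_\ell$ (Faltings \cite{Fa}).
\item[(M2)] It contains the scalars (Bogomolov \cite{Bo}).
\item[(M3)] Over an algebraically closed field it has a cocharacter with weights 0 and 1, each of multiplicity $g$ (the Hodge-Tate cocharacter; see \cite{Sen} and \cite[\S1]{Se79}).
\end{enumerate}

\begin{proposition}\label{ST}
We have $\ST_A=G(E_A,\Gamma_A)$ up to conjugacy.
\end{proposition}
\begin{proof}
Identify $V_\ell(A)\otimes\C=V\otimes_\R\C$ with $\C^4$ by $v\otimes t\mapsto(tv,t\bar v)$. Then $E_A$ acts by \eqref{embed}, and $\psi$ is a multiple of the form $S$. By (M2) we have $G_\ell(\C)=\C^\times\cG$. Hence $\cG^0$ is reductive, has commutant $E_A\otimes\C$, and has a cocharacter with weights $1,1,-1,-1$.

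The image of $\sigma\in G_k$ conjugates $x\in E_A$ to $\sigma(x)$. Passing to the Zariski closure and rescaling, we get a surjection $\cG\to\Gamma_A$ whose kernel lies in $Z=Z(E_A)$. Thus $\cG^0\subseteq Z$, and these two groups have the same commutant.

They also have the same rank. If not, $\cG^0$ has rank 1 and $Z$ has rank 2, so $E_A$ is commutative. But then the weights $1,1,-1,-1$ show that $\C^4$ is a sum of two isomorphic representations of $\cG^0$, so the commutant is not commutative.

A proper connected reductive subgroup of full rank in $\Sp_4$ lies in a conjugate of $\SL_2\times\SL_2$ or $\GL_2$, as one sees from the root system. In the other groups $Z$, such a subgroup has a torus in place of a factor $\SL_2$. Either way, an irreducible constituent of $\C^4$ under $Z$ becomes reducible, and the commutant grows. We conclude that $\cG^0=Z$.

Consequently $\cG$ consists of all elements of $\Sp_4(\C)$ that act on $E_A$ through $\Gamma_A$. The compact subgroup $G(E_A,\Gamma_A)$ meets every component of $\cG$ by Lemma~\ref{autos}, and it meets $Z$ in a maximal compact subgroup. It is therefore maximal compact in $\cG$.
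\end{proof}

\section{A crystallographic classification}\label{classification}

In this section, we show that there are at most 52 possibilities for $(E_A,\Gamma_A)$, and that each of the invariants (a), (b), (c) distinguishes them.

\subsection{Admissible pairs}

\begin{definition}
A pair $(E,\Gamma)$, with $E$ standard and $\Gamma\subseteq\Aut^*(E)$ finite, is \emph{admissible} if
\begin{enumerate}
\item[(A1)] the elements of $\Gamma$ have integer traces on $N$, and
\item[(A2)] in case $\bD$, the group $\Gamma$ contains neither $c$ nor $abc$.
\end{enumerate}
Two admissible pairs are \emph{equivalent} if they have the same algebra $E$ and their groups are conjugate in $\Aut^*(E)$.
\end{definition}

\begin{proposition}
The pair $(E_A,\Gamma_A)$ is admissible.
\end{proposition}
\begin{proof}
The Rosati-symmetric elements of $\End(A_K)$ with trace zero on $V_\Q$ form a $\Gamma_A$-stable lattice in $N$, which gives (A1). If $\Gamma_A$ contained $c$ or $abc$, then the line of skew elements fixed by it would be defined over $\Q$. Thus $\End(A_K)_\Q$ would contain a nonzero element $(it,\pm it)$, contrary to Lemma~\ref{shimura}.
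\end{proof}

\subsection{Enumeration}\label{enumeration}

\begin{proposition}\label{count}
There are $52$ classes of admissible pairs.
\end{proposition}
\begin{proof}
In cases $\bA$, $\bB$, $\bC$, the group $\Aut^*(E)$ has order 1, 2, 2, giving 1, 2, 2 classes. In case $\bD$, condition (A2) leaves the 5 classes
\[
1,\quad\langle a\rangle,\quad\langle ab\rangle,\quad\langle a,b\rangle,\quad\langle ac\rangle.
\]

A rotation of finite order $m$ in dimension 2 or 3 has integer trace exactly when $m\in\{1,2,3,4,6\}$. A finite subgroup of $\Or(2)$ is determined up to conjugacy by its number $m$ of rotations and by whether it contains a reflection. So case $\bE$ gives 10 classes.

In case $\bF$, let $H$ be the projection of $\Gamma\subset\SO(3)\times\{\pm1\}$ to $\SO(3)$. Among the finite rotation groups, (A1) allows the 11 cyclic, dihedral, tetrahedral, and octahedral groups
\[
C_1,\ C_2,\ C_3,\ C_4,\ C_6,\ D_2,\ D_3,\ D_4,\ D_6,\ T,\ O.
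\]
The group $\Gamma$ is $H$, or $H\times\{\pm1\}$, or $H_0\cup-(H\setminus H_0)$ for a subgroup $H_0$ of index 2 in $H$. Up to conjugacy there are 10 such pairs $(H,H_0)$, listed in Table~\ref{tab2}. Here we use that $O$ permutes the three subgroups of order 2 in $D_2$ transitively, and that $D_{2n}$ exchanges the two dihedral subgroups of index 2 in $D_n$ for $n=4,6$. So case $\bF$ gives $11+11+10=32$ classes.
\end{proof}

Note that every admissible $\Gamma$ is solvable, and that each of the 11 groups $H$ is conjugate to a subgroup of $O$ or $D_6$.

\subsection{Correspondence with Galois types}

The data (c) make sense for any admissible pair.

\begin{proposition}\label{rigid}
Admissible pairs with the same data (c) are equivalent.
\end{proposition}
\begin{proof}
The trivial subgroup gives $E$. In cases $\bA$ to $\bD$, the abstract group $\Gamma$ separates all classes except $\langle a\rangle$ and $\langle ab\rangle$ in case $\bD$, whose fixed algebras are $\R\times\C$ and $\R\times\R$.

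In cases $\bE$ and $\bF$, let $\chi$ be the character of $\Gamma$ on $N$. For each subgroup $H$, the fixed algebra $E^H$ is a $*$-algebra. By Lemma~\ref{algebras}, its isomorphism class determines
\[
r(E^H)=\dim N^H=\frac1{|H|}\sum_{h\in H}\chi(h).
\]
Being rational-valued, $\chi$ is constant on the generators of each cyclic subgroup. These sums therefore determine $\chi(h)$ by induction on the order of $h$. Finally, an orthogonal representation of a finite group is determined up to isometry by its character.
\end{proof}

\begin{corollary}\label{equivalence}
Each of the invariants (a), (b), (c) of $A$ determines, and is determined by, the class of $(E_A,\Gamma_A)$.
\end{corollary}
\begin{proof}
The class determines (a) by Proposition~\ref{ST} and Lemma~\ref{autos}. Next, $\{g:Sg=\bar gS\}$ is a real form of $\M_4(\C)$ containing $\USp(4)$ and $E_A$. The commutant of $\ST_A^0$ in $\M_4(\C)$ is $E_A\otimes\C$, so its commutant in this real form is $E_A$. The image of $\ST_A$ acting on $E_A$ is $\Gamma_A$. Hence (a) determines (b). Clearly (b) determines (c), and (c) determines the class by Proposition~\ref{rigid}.
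\end{proof}

In particular, the class does not depend on the polarization or on the embedding of $k$ in $\C$.

\section{Realizability}

In this section, we find the restrictions imposed by the base field, and then construct an abelian surface for every class that they allow.

\subsection{Real places and the field $\Q$}

The action of $\End(A_\Qbar)$ on $\Lie(A)\otimes_k\Qbar$ is $G_k$-equivariant. Writing $\tr$ for the trace on $\M_2(\C)$, we thus have
\begin{equation}\label{trace}
\tr\sigma(x)=\sigma(\tr x)\qquad(x\in\End(A_K)_\Q,\ \sigma\in G_k).
\end{equation}

\begin{proposition}\label{real}
If $k$ has a real place, then $\Gamma_A$ contains $a$ in case $\bC$, contains $ab$ in case $\bD$, and contains a reflection in case $\bF$. If $k=\Q$, then moreover $\Gamma_A\neq\langle ab\rangle$ in case $\bD$.
\end{proposition}
\begin{proof}
Take $k\subset\R$, and let $\tau\in\Gamma_A$ be complex conjugation. By \eqref{trace}, $\tr\tau(x)=\overline{\tr x}$ for all $x\in E_A$. In case $\bC$, taking $x=(i,0)$ gives $\tau=a$. In case $\bD$, taking $x=(i,i)$ gives $\tau=ab$ or $abc$, and (A2) excludes the latter. In case $\bF$, the algebra fixed by $\tau$ is $\End_\R(\Lie(A_\R))\simeq\M_2(\R)$. So $\dim N^\tau=2$ by Lemma~\ref{algebras}, and $\tau$ is a reflection.

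Suppose that $k=\Q$ and $\Gamma_A=\langle ab\rangle$, so that $K$ is quadratic. The skew elements of $\End(A_K)_\Q$ form a $\Q$-space of dimension 2. By \eqref{trace}, their traces lie in $K\cap i\R$, which has dimension at most 1. Some nonzero skew element therefore has the form $(it,-it)$, contrary to Lemma~\ref{shimura}.
\end{proof}

A reflection in $\Or(3)$ is the negative of a half-turn. So $H\times\{\pm1\}$ contains one unless $H=C_1$ or $C_3$, and $H_0\cup-(H\setminus H_0)$ contains one unless $(H,H_0)=(C_4,C_2)$. This leaves $9+9=18$ classes in case $\bF$. In case $\bD$, note that $(ac)^2=ab$. Altogether, at most $1+2+1+3+10+18=35$ classes occur over fields with a real place, and at most 34 over $\Q$.

\subsection{Examples in cases $\bA$ to $\bD$}\label{exAD}

Let $Y_j$ be an elliptic curve over $\Q(j)$ with invariant $j$. Recall that integrality of $j$ at a given prime of $\Qbar$ is invariant under isogeny. If $Y_j$ has CM, then $j$ is an algebraic integer, and the tangent action identifies the geometric endomorphism algebra with the CM field compatibly with Galois action. These facts justify the following examples over $\Q$.
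\[
\begin{array}{l|c|c}
A&\text{case}&\Gamma_A\\\hline
Y_{1/2}\times Y_{1/3}&\bB&1\\
\operatorname{Res}_{\Q(i)/\Q}Y_{1/(2+i)}&\bB&\Or(1)\\
Y_0\times Y_{1/2}&\bC&\langle a\rangle\\
Y_0\times Y_{1728}&\bD&\langle a,b\rangle
\end{array}
\]
Over the real field $\Q(\sqrt3)$, the last surface has group $\langle ab\rangle$.

For the two remaining classes over $\Q$ we take the same curves as \cite{FKRS}. The Jacobian of $y^2=x^5+1$ has $\Q(\zeta_5)\subseteq\End(A_K)_\Q$, with its natural Galois action. So $E_A$ is $\C\times\C$ or $\M_2(\C)$. In the second case the maximal commutative subalgebra $\Q(\zeta_5)$ would contain the center, but it has no imaginary quadratic subfield. We are therefore in case $\bD$, with $\Gamma_A=\langle ac\rangle$ cyclic of order 4.

The Jacobian of $y^2=x^5-x+1$ belongs to case $\bA$, by a short form of Zarhin's argument \cite{Za}. The quintic has Galois group $\mathrm S_5$, as one sees modulo 2 and 5. Since $\Gamma_A$ is solvable, the image of $G_K$ contains $\mathrm A_5$ and is doubly transitive on the roots. Its commutant on $\F_2^5\simeq\F_2\oplus A[2]$ thus has dimension 2, so its commutant on $A[2]$ is $\F_2$. The latter contains $\End(A_K)/2\End(A_K)$, whence $\End(A_K)=\Z$.

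\subsection{Examples in case $\bE$}\label{exE}

\begin{proposition}\label{planes}
All ten classes in case $\bE$ occur over $\Q$.
\end{proposition}
\begin{proof}
Given $m\in\{1,2,3,4,6\}$, choose $n\in\{2,3\}$ with $m\mid2n$, and put $\zeta=e^{\pi i/n}$. Let $M=\Q(\sqrt{-d})$ with $d=1$ or $3$. Factor $13=\varpi\bar\varpi$ in the ring of integers of $M$, and put $u=\varpi^{2n/m}$. With $z=X_1+\sqrt{-d}\,X_2$ and $w=X_1-\sqrt{-d}\,X_2$, consider
\begin{equation}\label{family}
y^2=(zw)^{3-n}\bigl(uz^{2n}+t(zw)^n+\bar uw^{2n}\bigr),\qquad t\in\Q,\quad t^2\neq4u\bar u.
\end{equation}
The right side is a separable sextic form in $\Q[X_1,X_2]$, so this is a curve of genus 2 over $\Q$. Let $A$ be its Jacobian, with the canonical polarization.

\emph{A polygon in $N$.} For each $\lambda$ with $\lambda^{2n}=\bar u/u$, the curve has the involution
\[
\alpha_\lambda(z,w,y)=(\lambda w,\lambda^{-1}z,y).
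\]
With $\eta=(z\,dw-w\,dz)/y$, it acts on the regular differentials by $z\eta\mapsto-\lambda w\eta$ and $w\eta\mapsto-\lambda^{-1}z\eta$. Hence in $E_A$ we have $\tr\alpha_\lambda=0$ and
\[
\alpha_\lambda\alpha_\mu+\alpha_\mu\alpha_\lambda=\lambda/\mu+\mu/\lambda.
\]
Each $\alpha_\lambda$ preserves the polarization, so $\alpha_\lambda^*=\alpha_\lambda^{-1}=\alpha_\lambda$. Thus the $\alpha_\lambda$ lie in $N$, and $\langle\alpha_\lambda,\alpha_{\zeta^j\lambda}\rangle=\cos(\pi j/n)$. They are the vertices of a regular $2n$-gon, and $r\geq2$.

\emph{The choice of $t$.} If $r=3$, then the center of $\End(A_K)_\Q$ is imaginary quadratic, so every elliptic quotient of $A_\Qbar$ has CM. Over $\Qbar$, rescaling turns \eqref{family} into $y^2=x^3(x^n+\beta+x^{-n})$ with $\beta=t/\sqrt{u\bar u}$. The functions $\xi=x+1/x$ and $\nu=y(x+1)/x^2$ map this curve onto the genus 1 curve
\[
\nu^2=(\xi+2)(f_n(\xi)+\beta),\qquad f_2=\xi^2-2,\quad f_3=\xi^3-3\xi.
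\]
At $\beta=-2$, the right side becomes $(\xi+2)^2(\xi-2)$ or $(\xi+2)(\xi+1)^2(\xi-2)$. Exactly two of the four branch points collide, so the $j$-invariant, a rational function of $\beta$, has a pole there. Since $13$ is a square in $\Q_3$, we can choose $t$ with $\beta$ so close to $-2$ in $\Q_3$ that $j$ is not integral. Then $r=2$, and the polygon spans $N$.

\emph{The Galois action.} Let $\epsilon$ and $\epsilon'$ be the quadratic characters of $M$ and $\Q(\zeta)$. An element $\sigma\in G_\Q$ exchanges $z$ and $w$ when $\epsilon(\sigma)=-1$, so
\[
\sigma(\alpha_\lambda)=\alpha_{\lambda'},\qquad\lambda'=\sigma(\lambda)^{\epsilon(\sigma)}.
\]
Multiplying $\lambda$ by $\zeta$ multiplies $\lambda'$ by $\zeta^{\epsilon(\sigma)\epsilon'(\sigma)}$. Thus $\sigma$ acts as a rotation exactly when $\epsilon(\sigma)=\epsilon'(\sigma)$, and $\Gamma_A$ contains a reflection for exactly one of the two choices of $d$.

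The $m$ vertices with $\lambda^m=\bar\varpi/\varpi$ form a $\Gamma_A$-stable set. The group $G_{\Q(\zeta_{12})}$ acts by rotations, and it is transitive on this set because $X^m-\bar\varpi/\varpi$ is Eisenstein at a prime of $\Q(\zeta_{12})$ above $\bar\varpi$. Since rotations act freely on the vertices, $\Gamma_A$ has exactly $m$ rotations.
\end{proof}

\subsection{Examples in case $\bF$}\label{exF}

\begin{lemma}\label{hilbert}
Let $M$ be a quadratic field with $\Gal(M/\Q)=\langle s\rangle$, and let $\Delta\subset\GL_2(M)$ be a finite group stable under $s$. Then there is a continuous surjection $G_\Q\to\Delta\rtimes\langle s\rangle$ lifting $G_\Q\to\Gal(M/\Q)$.
\end{lemma}
\begin{proof}
The group $\Delta\rtimes\langle s\rangle$ acts faithfully on $M(X_1,X_2)$, with $\Delta$ acting linearly and $s$ acting on coefficients. The fixed field $L$ lies in $\Q(X_1,X_2)$ and is generated by homogeneous elements. By L\"uroth's theorem, $L\cap\Q(X_1/X_2)=\Q(t)$ for some $t$. If $u\in L$ is homogeneous of least positive degree, then every homogeneous element of $L$ lies in $u^\Z\,\Q(t)$. So $L=\Q(t,u)$, and $t,u$ are algebraically independent because $L$ has transcendence degree 2. By Hilbert's irreducibility theorem \cite[Ch.~3]{Se92}, the extension $M(X_1,X_2)/L$ specializes to a Galois extension of $\Q$ with the same group and the same action on the constants $M$.
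\end{proof}

\begin{proposition}\label{spaces}
Every admissible $\Gamma\subset\Or(P)$ that contains a reflection occurs over $\Q$.
\end{proposition}
\begin{proof}
Let $s\in\Gamma$ be a reflection and put $\Gamma^+=\Gamma\cap\SO(P)$, so that $\Gamma=\Gamma^+\rtimes\langle s\rangle$. We may assume that $\Gamma$ lies in $O\times\{\pm1\}$ or $D_6\times\{\pm1\}$, realized as the symmetry group of
\[
\Phi=\Bigl\{\tfrac{\pm e_i\pm e_j}{\sqrt2}:i<j\Bigr\}
\quad\text{or}\quad
\Phi=\bigl\{\cos\tfrac{\pi j}3\,e_1+\sin\tfrac{\pi j}3\,e_2:j\in\Z\bigr\}\cup\{\pm e_3\},
\]
respectively. These are root systems of types $A_3$ and $A_2+A_1$, made of unit vectors. We need two of their properties.
\begin{enumerate}
\item[(i)] The half-turns about the roots generate $O$ or $D_6$. In the first case they are the transpositions of $O\simeq\mathrm S_4$. In the second, the horizontal roots give $D_3$, and $e_3$ gives the center of $D_6$.
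\item[(ii)] The mirror of $s$ contains a root. In the first case the mirrors are the planes $x_i=0$ and $x_i=\pm x_j$. In the second, each mirror is $e_3^\perp$ or contains $e_3$.
\end{enumerate}

\emph{A rational form of $\M_2(\C)$.} Let $\Lambda\subset\M_2(\C)$ be the ring generated by $\Phi$; it is stable under $*$ and $\Gamma$. Simple roots $v_1,v_2,v_3$ satisfy $v_i^2=1$ and $v_iv_j+v_jv_i\in\Z$, so $\Lambda$ is spanned over $\Z$ by the eight ordered products of distinct $v_i$. These span $\M_2(\C)$ over $\R$. Hence $\Lambda$ is a lattice, and $B=\Q\Lambda$ is a quaternion algebra over an imaginary quadratic field $M$. The center $M$ contains $(\sqrt2e_1)(\sqrt2e_2)(\sqrt2e_3)$ or $e_1(\sqrt3e_2)e_3$, so it is $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$.

Since $\det s=-1$, the action of $s$ on $M$ is nontrivial. Thus $B=B^s\otimes_\Q M$, where the fixed algebra $B^s$ is a quaternion algebra over $\Q$. By (ii), $B^s$ contains a root $v$, and $(1-v)(1+v)=0$ shows that $B^s\simeq\M_2(\Q)$. We may therefore identify $B$ with $\M_2(M)$ so that $s$ acts entrywise.

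\emph{A surface with endomorphisms by $\Lambda$.} Let $A_0$ be the square of an elliptic curve over $\Q$ with CM by $M$, namely $Y_{8000}$ or $Y_0$. Its geometric endomorphism algebra is $B$, on which $G_\Q$ acts through $\Gal(M/\Q)=\langle s\rangle$. Choose an integer $q>0$ with $q\Lambda\subseteq\End(A_{0,\Qbar})$. The subgroup of $A_0$ killed by $q\Lambda$ is finite and defined over $\Q$. The quotient $A_1$ has period lattice
\[
\{v\in H_1(A_0(\C),\Q):q\Lambda v\subseteq H_1(A_0(\C),\Z)\},
\]
which is stable under $\Lambda$. So $\Lambda\subseteq\End(A_{1,\Qbar})$.

\emph{The twist.} The unitary elements of the lattice $\Lambda$ form a finite group. It contains $\Phi$, and conjugation by a root acts on $P$ as the half-turn about that root. By (i), its image in $\SO(P)$ contains $\Gamma^+$. Let $\Delta$ be the preimage of $\Gamma^+$, which is stable under $s$. Lemma~\ref{hilbert} gives a surjection
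\[
G_\Q\to\Delta\rtimes\langle s\rangle,\qquad\sigma\mapsto(f(\sigma),\sigma|_M),
\]
and $f$ is a 1-cocycle with values in $\Aut(A_{1,\Qbar})$. Let $A/\Q$ be the twist of $A_1$ by $f$. Its geometric endomorphism algebra is $B$, with $\sigma$ acting by $x\mapsto f(\sigma)\sigma(x)f(\sigma)^{-1}$. The image of this action is $\Gamma^+\langle s\rangle=\Gamma$. So $A$ has Galois type $[\Gamma,\M_2(\C)]$, and by Proposition~\ref{rigid} it realizes the given class.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{equivalence}, the invariants (a), (b), (c) are equivalent to the class of an admissible pair, and by Proposition~\ref{count} there are 52 classes. The 34 classes that Proposition~\ref{real} allows over $\Q$ are realized in \S\ref{exAD} and Propositions~\ref{planes} and~\ref{spaces}. The one further class that it allows over a field with a real place was realized over $\Q(\sqrt3)$.

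Finally, if $A/k$ realizes $(E,\Gamma)$ and $H\subseteq\Gamma$, then the base extension of $A$ to $K^H$ realizes $(E,H)$. Each remaining group lies in $\langle a\rangle$ in case $\bC$, in $\langle a,b\rangle$ in case $\bD$, and in $O\times\{\pm1\}$ or $D_6\times\{\pm1\}$ in case $\bF$. These four groups occur over $\Q$, so all 52 classes occur.
\end{proof}

\section{Tables}

In this section, we list the classes of \S\ref{enumeration} together with the names that \cite{FKRS} gives to $G(E,\Gamma)$ and to the Galois type. The group names there record the image of the group in the normalizer of its identity component, modulo that component. By Lemma~\ref{autos} this quotient is $\Aut^*(E)$, so the names can be read off from $\Gamma$. In case $\bF$, the matrix called $J$ in \cite{FKRS} is the product of $ie_3\in\Un(2)$ with $S$, and it acts on $P$ as $-1$.

The Galois type in case $\bF$ is written $\bF[\Gamma]$ if $\Gamma=\Gamma^+$, and $\bF[\Gamma,\Gamma^+]$ otherwise, where $\Gamma^+=\Gamma\cap\SO(3)$ is the subgroup that fixes the center of $E$. Four of the latter symbols occur twice. They receive a third entry, which is $\mathbb H$ if $-1\in\Gamma$ and $\M_2(\R)$ if not; these are the algebras fixed by $-1$ and by a reflection.

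\begin{table}[ht]
\centering\small
\caption{The 20 classes in cases $\bA$ to $\bE$. Here $m\in\{1,2,3,4,6\}$.}\label{tab1}
\[
\begin{array}{clllc}
\text{case}&\Gamma&\ST_A&\text{Galois type}&\\\hline
\bA&1&\USp(4)&\bA[\cyc1]&\star\\
\bB&1&\SU(2)\times\SU(2)&\bB[\cyc1]&\star\\
&\Or(1)&N(\SU(2)\times\SU(2))&\bB[\cyc2]&\star\\
\bC&1&\Un(1)\times\SU(2)&\bC[\cyc1]&\\
&\langle a\rangle&N(\Un(1)\times\SU(2))&\bC[\cyc2]&\star\\
\bD&1&F&\bD[\cyc1]&\\
&\langle a\rangle&F_a&\bD[\cyc2,\R\times\C]&\\
&\langle ab\rangle&F_{ab}&\bD[\cyc2,\R\times\R]&\\
&\langle a,b\rangle&F_{a,b}&\bD[\dih2]&\star\\
&\langle ac\rangle&F_{ac}&\bD[\cyc4]&\star\\
\bE&m\text{ rotations}&E_m&\bE[\cyc m];\ \bE[\cyc2,\C]\text{ if }m=2&\star\\
&\text{the same, with reflections}&J(E_m)&\bE[\dih m];\ \bE[\cyc2,\R\times\R]\text{ if }m=1&\star\\\hline
\end{array}
\]
\end{table}

\begin{table}[ht]
\centering\small
\caption{The 32 Sato-Tate groups in case $\bF$.}\label{tab2}
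\[
\begin{array}{l|l|ll}
\Gamma=H&\Gamma=H\times\{\pm1\}&(H,H_0)&\Gamma=H_0\cup-(H\setminus H_0)\\\hline
C_1&J(C_1)&(C_2,C_1)&C_{2,1}\ \star\\
C_2&J(C_2)\ \star&(C_4,C_2)&C_{4,1}\\
C_3&J(C_3)&(C_6,C_3)&C_{6,1}\ \star\\
C_4&J(C_4)\ \star&(D_2,C_2)&D_{2,1}\ \star\\
C_6&J(C_6)\ \star&(D_4,D_2)&D_{4,1}\ \star\\
D_2&J(D_2)\ \star&(D_6,D_3)&D_{6,1}\ \star\\
D_3&J(D_3)\ \star&(D_3,C_3)&D_{3,2}\ \star\\
D_4&J(D_4)\ \star&(D_4,C_4)&D_{4,2}\ \star\\
D_6&J(D_6)\ \star&(D_6,C_6)&D_{6,2}\ \star\\
T&J(T)\ \star&(O,T)&O_1\ \star\\
O&J(O)\ \star&&\\\hline
\end{array}
\]
\end{table}

\clearpage
\end{document}
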